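\documentclass[12pt]{report}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{xmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\V}{\mathbf{V}}

\title{A short proof of the algebraic characterization\\ of rational word functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\chapter*{Introduction}

Every regular language is recognized by a coarsest congruence, its syntactic congruence. Given a monoid variety $\V$, a single membership test therefore tells whether the language is accepted by an automaton with transition monoid in $\V$. For aperiodic monoids, this test decides definability in first-order logic (FO) \cite{Sch65,MP71}.

Rational functions, the partial word functions computed by one-way transducers, have no coarsest transition congruence in general. Lhote proved that the corresponding question is decidable all the same: if membership in $\V$ is decidable, then so is definability by an unambiguous transducer with transition monoid in $\V$ \cite[Theorem~5.3.2]{Lho15}. He also proved that FO-definability is decidable \cite[Theorem~5.2.1]{Lho15}. These classes of functions go back to Reutenauer and Sch\"utzenberger \cite{RS95}. Filiot, Gauwin and Lhote \cite{FGL16,FGL19} later extended the result to classes of congruences and showed that unambiguity is no restriction.

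These proofs rest on the canonical bimachine of \cite{RS91}. One needs the syntactic congruences of a rational function, an algorithm computing them, and a theorem minimizing one automaton of a bimachine relative to the other. From these one derives a finite family of minimal bimachines, which is then searched. In \cite{Lho15}, partial functions require a further reduction, and the aperiodic case uses a long analysis of determinization.

\paragraph*{Our contribution:}
We prove the same decidability theorems, for partial functions and with or without unambiguity, using no canonical machine, minimization or determinization. Everything is derived from one identity in the free group:
\[
f(uv)^{-1}f(uv')=f(u'v)^{-1}f(u'v')\qquad\text{whenever } u\approx u' \text{ and } v\approx v'.
\]
The proof has three steps.
\begin{enumerate}
\item The transition congruences of the transducers defining $f$ are exactly the congruences $\approx$ of finite index that recognize the domain and satisfy the identity.
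\item The identity survives when $\approx$ is coarsened by erasing the loops of a given transducer for $f$. This bounds the index explicitly.
\item The identity need only be checked on short words.
\end{enumerate}
The algorithm thus evaluates $f$ on finitely many words and tries finitely many monoids. The proof for varieties is self-contained. The application to FO uses the theorem of \cite{Sch65,MP71} on languages.

Several ingredients are classical. The identity is a rank-one form of Sch\"utzenberger's Hankel property \cite{Sch61,RS91}; see \cite{YBLS26} for a recent study of functions through cuts of their input. Comparing $f(uv)$ with $f(uv')$ as $u$ varies, and defining outputs by longest common prefixes, are ideas from \cite{RS91} and from Choffrut's minimization \cite{Cho03}. The pumping computation in Lemma~\ref{loop} is the one behind the twinning property \cite{Cho77,BC02}. That finitely many candidates suffice is due to \cite{Lho15,FGL16}. What we believe to be new is the route to this fact, through the identity as an exact criterion and through steps 2 and 3.

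\tableofcontents

\chapter{Transducers and congruences}

\section{Words and transducers}

Let $\Sigma$ and $\Gamma$ be finite alphabets, and let $\varepsilon$ be the empty word. We write $\bigwedge X$ for the longest common prefix of a nonempty set $X$ of words.

We view $\Gamma^*$ inside the free group on $\Gamma$. In this group \emph{roots are unique}: if $s^k=t^k$ with $k\geq 1$, then $s=t$. Indeed, the reduced form of $s$ is uniquely written $cec^{-1}$ with $e$ cyclically reduced. The same decomposition of $s^k$ is $ce^kc^{-1}$, from which $c$ and $e$ can be read.

A \emph{transducer} (NFT) is a nondeterministic finite automaton over $\Sigma$, reading one letter per transition, in which every transition, initial state and final state carries an output word in $\Gamma^*$. A successful run produces its initial output, its transition outputs and its terminal output, concatenated in that order. The NFT \emph{defines} a partial function $f:\Sigma^*\to\Gamma^*$ if it accepts exactly the domain of $f$ and every successful run on a word $w$ produces $f(w)$. It is \emph{unambiguous} if no word has two successful runs.

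\section{Congruences and monoid varieties}

By a \emph{congruence} we always mean an equivalence relation of finite index on $\Sigma^*$ that is compatible with concatenation on both sides. It \emph{recognizes} the unions of its classes. The \emph{transition congruence} of an NFT identifies two input words if they label runs between exactly the same pairs of states. Its quotient is the \emph{transition monoid}.

A \emph{variety} $\V$ is a class of finite monoids closed under submonoids, quotients and finite products. A \emph{$\V$-congruence} is a congruence whose quotient lies in $\V$, and a \emph{$\V$-NFT} is an NFT whose transition congruence is a $\V$-congruence. The $\V$-congruences are closed under coarsening and under finite intersection. A congruence $\approx$ is \emph{aperiodic} if there is an $n$ such that $y^n\approx y^{n+1}$ for all words $y$. The corresponding variety $\mathbf A$ has decidable membership.

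\chapter{Congruence-transducer correspondence}

From now on $f:\Sigma^*\to\Gamma^*$ is a partial function with domain $D$. In formulas we put $f(w)=\varepsilon$ for $w\notin D$. A transducer defining $f$ must still accept exactly $D$.

\section{Splitting congruences}

For words $u,v,v'$, let $\delta_u(v,v')=f(uv)^{-1}f(uv')$. We write $(u,u')\perp(v,v')$ if
\[
\delta_u(v,v')=\delta_{u'}(v,v'),
\qquad\text{or equivalently}\qquad
f(u'v)f(uv)^{-1}=f(u'v')f(uv')^{-1}.
\]
Three rules can be read off these two forms.
\begin{itemize}
\item[(E)] \emph{Equivalence.} When one pair is fixed, $\perp$ is an equivalence relation between the two words of the other pair.
\item[(S)] \emph{Shift.} We have $(uw,u'w)\perp(v,v')$ if and only if $(u,u')\perp(wv,wv')$.
\item[(M)] \emph{Mirror.} Reversing all input and output words exchanges the two forms, and hence the roles of the two pairs.
\end{itemize}
A congruence $\approx$ \emph{splits} $f$ if it recognizes $D$ and $(u,u')\perp(v,v')$ holds whenever $u\approx u'$ and $v\approx v'$. This notion is preserved by the reversal in (M).

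\begin{xmp}
Take the function $f_{even}$ of \cite{Lho15}, which maps $a^n$ to $a^n$ for even $n$ and to $\varepsilon$ for odd $n$. An aperiodic congruence identifies $u=a^n$ and $u'=a^{n+1}$ for some $n$. Since $\delta_u(u,u')=a^{-2n}$ and $\delta_{u'}(u,u')=a^{2n+2}$, it does not split $f_{even}$.
\end{xmp}

\section{From transducers to congruences}

\begin{prp}\label{tocong}
The transition congruence of any NFT defining $f$ splits $f$.
\end{prp}

\begin{proof}
This congruence $\equiv$ recognizes $D$. Let $u\equiv u'$ and $v\equiv v'$. If $uv\notin D$, then $f$ has value $\varepsilon$ on all of $uv,uv',u'v,u'v'$, and we are done. Otherwise take a successful run $p\xrightarrow{u}q\xrightarrow{v}r$. There are also runs $p\xrightarrow{u'}q$ and $q\xrightarrow{v'}r$. Let $\alpha,\alpha'$ be the outputs of the runs on $u,u'$, preceded by the initial output of $p$. Let $\beta,\beta'$ be the outputs of the runs on $v,v'$, followed by the terminal output of $r$. The four values of $f$ are $\alpha\beta$, $\alpha\beta'$, $\alpha'\beta$, $\alpha'\beta'$, so $\delta_u(v,v')=\beta^{-1}\beta'=\delta_{u'}(v,v')$.
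\end{proof}

\section{From congruences to transducers}

For a nonempty set $r\subseteq\Sigma^*$, put $\widehat f_r(u)=\bigwedge\{f(uv)\mid v\in r\}$.

\begin{lem}\label{prefix}
If $(u,u')\perp(v,v')$ for all $v,v'\in r$, then $\widehat f_r(u)^{-1}f(uv)=\widehat f_r(u')^{-1}f(u'v)$ for all $v\in r$.
\end{lem}

\begin{proof}
Fix $v\in r$. The reduced form of $\delta_u(v,v')$ is $s^{-1}t$, where the words $s$ and $t$ are what remains of $f(uv)$ and $f(uv')$ once their longest common prefix is removed. As $v'$ ranges over $r$, the shortest of these common prefixes is $\widehat f_r(u)$, so the longest $s$ is $\widehat f_r(u)^{-1}f(uv)$. This word is therefore determined by the elements $\delta_u(v,v')$, $v'\in r$, which are the same for $u'$.
\end{proof}

\begin{prp}\label{totrans}
Every congruence that splits $f$ is the transition congruence of an unambiguous NFT defining $f$.
\end{prp}

\begin{proof}
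Write $[u]$ for the class of $u$, and let $g(u,v)=\widehat f_{[v]}(u)^{-1}f(uv)\in\Gamma^*$. By Lemma~\ref{prefix}, $g(u,v)$ depends only on $[u]$ and $v$. For a letter $\sigma$, factoring $f(u\sigma v)$ in two ways gives
\begin{equation}\label{omega}
\widehat f_{[\sigma v]}(u)^{-1}\,\widehat f_{[v]}(u\sigma)\;=\;g(u,\sigma v)\,g(u\sigma,v)^{-1}.
\end{equation}
The left side depends on $v$ only through $[v]$, and the right side depends on $u$ only through $[u]$. We may thus call this element $\omega([u],\sigma,[v])$. It lies in $\Gamma^*$, because $\sigma[v]\subseteq[\sigma v]$ makes $\widehat f_{[\sigma v]}(u)$ a prefix of $\widehat f_{[v]}(u\sigma)$. Put $\lambda([w])=\widehat f_{[w]}(\varepsilon)$ and $\rho([w])=g(w,\varepsilon)$. For $w=\sigma_1\cdots\sigma_n$, the left sides of \eqref{omega} telescope, giving
\begin{equation}\label{bim}
f(w)=\lambda([w])\cdot\prod_{i=1}^{n}\omega\big([\sigma_1\cdots\sigma_{i-1}],\sigma_i,[\sigma_{i+1}\cdots\sigma_n]\big)\cdot\rho([w]).
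\end{equation}

This formula describes a bimachine, which we turn into an NFT in the usual way. The states are the pairs of classes. The transitions are all the
\[
([u],[\sigma v])\xrightarrow{\ \sigma\ }([u\sigma],[v]),\qquad\text{with output }\omega([u],\sigma,[v]).
\]
For $w\in D$, the state $([\varepsilon],[w])$ is initial with output $\lambda([w])$, and the state $([w],[\varepsilon])$ is final with output $\rho([w])$.

Along a run, first components are determined from left to right and second components from right to left. Hence there is exactly one run on $w$ from $([u],[wv])$ to $([uw],[v])$ for each pair $[u],[v]$, and there are no others. These pairs of states depend only on $[w]$ and determine it, so the transition congruence is the given one. Such a run is successful exactly when $[u]=[v]=[\varepsilon]$ and $w\in D$, and it then produces $f(w)$ by \eqref{bim}.
\end{proof}

\chapter{Deciding algebraic classes of rational functions}

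We fix an NFT $T$ defining $f$. Let $\equiv$ be its transition congruence, which splits $f$ by Proposition~\ref{tocong}. Let $m$ be the index of $\equiv$, and let $N$ be the number of words in $\Sigma^*$ of length less than $m^2$.

\section{Erasing loops}

A \emph{loop pair} is a pair of words
\[
(xyz,\;xz)\qquad\text{with}\qquad xy\equiv x\quad\text{and}\quad yz\equiv z.
\]
Its two words are $\equiv$-equivalent. Multiplying both by the same word, on the left or on the right, gives another loop pair. The definition is symmetric under reversal.

\begin{lem}\label{loop}
Let $v,v'$ be words such that $u\mapsto\delta_u(v,v')$ takes finitely many values. Then $(xyz,xz)\perp(v,v')$ for every loop pair $(xyz,xz)$.
\end{lem}

\begin{proof}
For all $i\geq0$ we have $xy^i\equiv x$ and $zv\equiv yzv$. Since $\equiv$ splits $f$, the element
\[
s=f(xy^izv)^{-1}f(xy^{i+1}zv)=\delta_{xy^i}(zv,yzv)
\]
does not depend on $i$. Hence $f(xy^izv)=f(xzv)\,s^i$. Likewise $f(xy^izv')=f(xzv')\,t^i$ for some $t$. With $d=\delta_{xz}(v,v')$, we obtain
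\[
\delta_{xy^iz}(v,v')=s^{-i}\,d\,t^i .
\]
Two of these values coincide, so $s^k=(dtd^{-1})^k$ for some $k\geq1$. As roots are unique, $s=dtd^{-1}$. Therefore $\delta_{xyz}(v,v')=s^{-1}dt=d$.
\end{proof}

\begin{prp}\label{small}
If a congruence $\approx$ splits $f$, then so does some coarser congruence of index at most $N$.
\end{prp}

\begin{proof}
Let $\sim$ be the equivalence relation generated by the pairs of $\approx$ and the loop pairs. The generating pairs are stable under multiplication on both sides and respect membership in $D$. So $\sim$ is a congruence recognizing $D$.

By (E), applied to each pair in turn, $\sim$ splits $f$ provided $(u,u')\perp(v,v')$ holds for any two generating pairs. There are three cases.
\begin{itemize}
\item Both are pairs of $\approx$. Then we use that $\approx$ splits $f$.
\item Both are loop pairs. Then we use that $\equiv$ splits $f$.
\item There is one of each kind. By (M) we may assume that $(u,u')$ is the loop pair and $v\approx v'$. Then $\delta_w(v,v')$ depends only on the $\approx$-class of $w$, so it takes finitely many values and Lemma~\ref{loop} applies.
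\end{itemize}

A word of length at least $m^2$ has more than $m^2$ cuts into a prefix and a suffix. Two of them, say $x\cdot yz$ and $xy\cdot z$ with $y\neq\varepsilon$, give the same pair of $\equiv$-classes. The word is then $\sim$-equivalent to the shorter word $xz$. Thus every class of $\sim$ contains a word of length less than $m^2$.
\end{proof}

\section{Short words}

\begin{prp}\label{test}
Let $\approx$ be a congruence of index $n$ recognizing $D$, and let $k=mn$. If $(u,u')\perp(v,v')$ for all words $u\approx u'$ and $v\approx v'$ of length at most $k$, then $\approx$ splits $f$.
\end{prp}

\begin{proof}
The intersection $\cong$ of $\approx$ and $\equiv$ has index at most $k$. Each of its classes contains a word of length less than $k$, since the prefixes of a shortest member are pairwise inequivalent.

Suppose that $(u,u')\perp(v,v')$ fails for some $u\approx u'$ and $v\approx v'$, chosen of minimal total length. One of the four words is longer than $k$, and by (E) and (M) we may assume it is $u$. Write $u=xw$ with $|x|=k$. Choose words $x'\cong x$, $z\cong wv$ and $z'\cong wv'$ of length less than $k$. Then
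\[
(x,x')\perp(wv,z),\qquad (x,x')\perp(z,z'),\qquad (x,x')\perp(z',wv').
\]
The first and third hold because $\equiv$ splits $f$. The second holds by hypothesis, since $x\approx x'$ and $z\approx z'$. By (E) and (S) we get $(u,x'w)\perp(v,v')$. As $x'w\approx u'$ and $|x'w|<|u|$, minimality gives $(x'w,u')\perp(v,v')$. Hence $(u,u')\perp(v,v')$ by (E), a contradiction.
\end{proof}

\section{General variety}

\begin{thm}\label{main}
For every variety $\V$, the following are equivalent:
\begin{enumerate}
\item some $\V$-NFT defines $f$;
\item some $\V$-congruence splits $f$;
\item some $\V$-congruence of index at most $N$ splits $f$;
\item some unambiguous $\V$-NFT defines $f$.
\end{enumerate}
If membership in $\V$ is decidable, then these properties can be decided from $T$.
\end{thm}

\begin{proof}
Proposition~\ref{tocong} gives $1\Rightarrow2$. Proposition~\ref{small} gives $2\Rightarrow3$, since $\V$-congruences are closed under coarsening. Proposition~\ref{totrans} gives $3\Rightarrow4$, and $4\Rightarrow1$ is trivial.

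To decide 3, compute $m$ and $N$, and list the finitely many congruences of index at most $N$, as morphisms from $\Sigma^*$ onto monoids with at most $N$ elements. For each of them, test that the monoid is in $\V$, that every class is contained in or disjoint from the regular language $D$, and that the finitely many equalities of Proposition~\ref{test} hold. The values of $f$ that are needed are obtained by running $T$.
\end{proof}

\begin{rmk}
Closure under coarsening is the only closure property used. So the theorem also holds for the congruence classes of \cite{FGL19}, where $1\Leftrightarrow4$ was first proved.

When the answer is positive, the transducer of Proposition~\ref{totrans} can be computed. Indeed $\widehat f_r(u)$ is the longest common prefix of $f(ur)$, and the image of a regular language under a transducer is effectively regular \cite{Ber79}.
\end{rmk}

\section{Logical translations and the aperiodic case}

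Let $\mathcal F$ be a logic \emph{corresponding} to $\V$, meaning that its sentences define exactly the languages recognized by $\V$-congruences. The theorem of \cite{Sch65,MP71} states that FO, with the order on positions, corresponds to $\mathbf A$.

We recall the \emph{$\mathcal F$-translations} of \cite{Lho15}, in lighter notation. A translation has a finite set $S\subseteq\Gamma^*$ of outputs, an initial sentence $\varphi^i_s$ and a terminal sentence $\varphi^t_s$ for each $s\in S$, and finitely many rules $(\varphi^<,\sigma,\varphi^>,s)$ with $\sigma\in\Sigma$ and $s\in S$. All sentences belong to $\mathcal F$. Such a rule \emph{applies} to the displayed position of a word $u\sigma v$ if $u\models\varphi^<$ and $v\models\varphi^>$. At every position of every word some rule must apply, and all rules that apply must have the same output $s$. No word may satisfy two initial sentences or two terminal sentences.

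The domain consists of the words that satisfy some $\varphi^i_s$ and some $\varphi^t_{s'}$. The image of such a word is $s$, followed by the outputs of its positions, followed by $s'$.

\begin{prp}\label{logic}
Some $\mathcal F$-translation defines $f$ if and only if some $\V$-congruence splits $f$.
\end{prp}

\begin{proof}
Given a translation, closure under intersection yields a $\V$-congruence $\approx$ that recognizes the languages of all its sentences, and hence $D$. For $uv\in D$, write $f(uv)=\alpha(u,v)\beta(u,v)$, where $\alpha(u,v)$ consists of the initial output and the outputs of the positions in $u$. Then $\alpha(u,v)$ depends only on $u$ and $[v]$, and $\beta(u,v)$ only on $[u]$ and $v$. For $u\approx u'$ and $v\approx v'$ we get $\delta_u(v,v')=\beta(u,v)^{-1}\beta(u,v')=\delta_{u'}(v,v')$. If $uv\notin D$, both $\delta_u(v,v')$ and $\delta_{u'}(v,v')$ are trivial. So $\approx$ splits $f$.

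Conversely, let a $\V$-congruence split $f$. Every union $X$ of its classes is defined by a sentence $\varphi_X$ of $\mathcal F$. Take the rules $(\varphi_l,\sigma,\varphi_r,\omega(l,\sigma,r))$ for all classes $l,r$ and letters $\sigma$. Let $\varphi^i_s$ define $\{w\in D\mid\lambda([w])=s\}$, and let $\varphi^t_s$ define $\{w\in D\mid\rho([w])=s\}$. Exactly one rule applies at each position, and the translation defines $f$ by \eqref{bim}.
\end{proof}

\begin{thm}
A function given by an NFT is definable by an FO-translation if and only if it is definable by an aperiodic NFT, which may be taken unambiguous. This property is decidable.
\end{thm}

\begin{proof}
Apply Proposition~\ref{logic} and Theorem~\ref{main} with $\V=\mathbf A$.
\end{proof}

\chapter{Remarks and a counter-example}

The proofs above do not depend on this chapter.

\section{Coarsest congruences}

In the proof of Proposition~\ref{small}, the loop pairs cannot be replaced by all pairs of $\equiv$.

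\begin{xmp}
Let $\Sigma=\{a,b\}$ and $f(w)=c^j$, where $j$ counts the occurrences of $ab$ in $w$. An occurrence straddles the cut of $uv$ exactly when $u$ ends with $a$ and $v$ begins with $b$. Hence $f$ is split by the congruence ``same last letter'' and by the congruence ``same first letter'', with $\varepsilon$ alone in its class. A congruence coarser than both identifies $a$, $ab$ and $b$. It does not split $f$, because $\delta_a(a,b)=c$ and $\delta_b(a,b)=\varepsilon$. In particular $f$ has no coarsest transition congruence.
\end{xmp}

\section{Canonical bimachine}

It is also shown in \cite{Lho15}, by determinization, that the canonical bimachine of an aperiodic function is aperiodic. Lemma~\ref{loop} gives this directly.

We recall the two automata of that bimachine \cite{RS91}. Put $v\sim_Rv'$ if $uv\in D\Leftrightarrow uv'\in D$ for all $u$, and the reduced length of $\delta_u(v,v')$ is bounded independently of $u$. This equivalence is compatible with multiplication on the left. In this section $[v]$ denotes the $\sim_R$-class of $v$. Put $u\sim_Lu'$ if, for all $w,\sigma,v$, the expressions
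\[
\widehat f_{[\sigma v]}(uw)^{-1}\widehat f_{[v]}(uw\sigma)
\qquad\text{and}\qquad
\widehat f_{[\varepsilon]}(uw)^{-1}f(uw)
\]
are unchanged when $u$ is replaced by $u'$. They count as undefined when $uw\sigma v\notin D$ and when $uw\notin D$, respectively. The classes of $\sim_L$ and $\sim_R$ are the states of the left and right automata. These are aperiodic if there is an $n$ with $xy^n\sim_Lxy^{n+1}$ and $y^nz\sim_Ry^{n+1}z$ for all $x,y,z$.

\begin{prp}
If an aperiodic NFT defines $f$, then both automata of the canonical bimachine of $f$ are aperiodic.
\end{prp}

\begin{proof}
Take this NFT as $T$, with $y^n\equiv y^{n+1}$ for all $y$. Since $\equiv$ splits $f$, it is finer than $\sim_R$. This settles the right automaton.

Define $g$ as in Proposition~\ref{totrans}, using the classes of $\sim_R$. By Lemmas~\ref{loop} and~\ref{prefix}, $g(u,v)=g(u',v)$ for every loop pair $(u,u')$ and every $v$. The two expressions above equal $g(uw,\sigma v)\,g(uw\sigma,v)^{-1}$ and $g(uw,\varepsilon)$. Loop pairs are stable under multiplication and respect $D$, so every loop pair belongs to $\sim_L$. Finally $(xy^n\cdot y\cdot y^n,\;xy^n\cdot y^n)$ is a loop pair, whence $xy^{2n+1}\sim_Lxy^{2n}$.
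\end{proof}

\chapter*{Conclusion}

One identity in the free group describes all the transition congruences of a rational function. Erasing loops bounds the congruences that must be tried, and each of them is tested on short words. The decidability theorems of \cite{Lho15} follow, together with the removal of ambiguity inside a variety.

The resulting algorithm is an exhaustive search, and we make no claim of efficiency. In particular we do not recover the later result that aperiodicity is \textsc{PSpace}-complete for functions given by bimachines \cite{FGL19}. It would be interesting to know whether the identity also leads to good complexity bounds for other varieties.

\end{document}
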